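\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ai}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Tridiagonal models for Dyson Brownian motion are nonlocal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider processes of Jacobi matrices that have the Dumitriu--Edelman law at each time and whose eigenvalues perform $\beta$-Dyson Brownian motion. We also consider their edge analogues, the time dependent stochastic Airy operators whose spectrum is the Airy$_\beta$ line ensemble. Such processes are far from unique. We show that for every $\beta>0$ they all have the same large scale limit, an Ornstein--Uhlenbeck process whose drift is the square root of a Legendre or Bessel operator. In particular, distant parts of the matrix or of the potential never evolve independently. We also show that no sparse matrix diffusion with local noise has even one eigenvalue of constant diffusivity, and we prove a version of this for the stochastic Airy operator.
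\end{abstract}

\tableofcontents

\section{Introduction}

Dyson \cite{Dyson} found that the eigenvalues of a Gaussian matrix with independent Ornstein--Uhlenbeck entries solve
\begin{equation}\label{eq:dbm}
d\lambda_{i,t}=\sqrt{\frac2\beta}\,dB_{i,t}+\biggl(\sum_{j\ne i}\frac1{\lambda_{i,t}-\lambda_{j,t}}-\frac{\lambda_{i,t}}2\biggr)dt,\qquad 1\le i\le n,
\end{equation}
with $\beta=1,2$ or $4$. The equation is well posed for all $\beta>0$ \cite{CL}. Dumitriu and Edelman \cite{DE} showed that its stationary law is the eigenvalue law of the Jacobi matrix with independent diagonal and off-diagonal entries
\begin{equation}\label{eq:DE}
b_k\sim\mathcal N(0,2/\beta),\quad 1\le k\le n,\qquad\qquad a_k\sim\chi_{\beta(n-k)}/\sqrt\beta,\quad 1\le k<n .
\end{equation}
Ram\'irez, Rider and Vir\'ag \cite{RRV} used this matrix to identify the edge limit with the negative of the spectrum $\Lambda_1(W)<\Lambda_2(W)<\cdots$ of the stochastic Airy operator
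\[
H_W=-\partial_x^2+x+\sigma W'(x),\qquad \sigma=2/\sqrt\beta .
\]
Here $W$ is a standard Brownian motion on $\R_+$ and the boundary condition is Dirichlet.

These models are useful because the matrix is sparse and its entries are independent. One would like the same for the dynamics. Holcomb and Paquette \cite{HP} took up this question, with local limits of \eqref{eq:dbm} as their goal. They observed that a tridiagonal model is specified by an arbitrary evolution of the spectral weights. They computed the resulting equations, and studied a bounded corner of the matrix as $n\to\infty$ when the weights are frozen. Edelman, Jeong and Nissim \cite{EJN} showed that in the tridiagonalized GOE process the entries of a bounded corner become independent Ornstein--Uhlenbeck processes. This suggested a dynamical stochastic Airy operator with independently evolving noise, against which they gave numerical and perturbative evidence. For $n=2$ a model with independent entries does exist for general $\beta$ \cite{FTY}. Larger matrices of that kind are studied in \cite{Yabuoku,AMP}.

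The edge limit of \eqref{eq:dbm} has since been constructed by other methods, by Landon \cite{Landon} for $\beta\ge1$, and by Gorin, Xu and Zhang \cite{GXZ} and Huang and Zhang \cite{HZ} for all $\beta>0$. It is the Airy$_\beta$ line ensemble $(\Ai_{i,t})$, the limit of $n^{1/6}(\lambda_{i,n^{-1/3}t}-2\sqrt n)$ in equilibrium, with eigenvalues in decreasing order. Landon raises the question of describing it through a time dependent random Schr\"odinger operator. The works above leave open what the evolution of such an operator, or of the whole matrix, can be.

\subsection{Notation}

Time is the last subscript. We write $P_j$ for the Legendre polynomials and $T_m,U_m$ for the Chebyshev polynomials. Quadratic covariation is $[\cdot,\cdot]$, and $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing. We set $W(h)=\int h\,dW$. The symbol $O_{L^p}(\eps)$ denotes a random variable with $L^p$ norm at most $C\eps$. Constants may depend on $\beta$.

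\subsection{Goals and Results}

Our goal is to find what is true of every model. A \emph{tridiagonal model} is a family $(A_t)_{t\ge0}$ of Jacobi matrices such that each $A_t$ has the law \eqref{eq:DE} and the eigenvalues have the finite dimensional distributions of the stationary solution of \eqref{eq:dbm}. An \emph{edge model} is a family $(W_t)_{t\ge0}$ of standard Brownian motions such that $(-\Lambda_i(W_t))$ has the finite dimensional distributions of $(\Ai_{i,t})$. No continuity, stationarity or Markov property is assumed of the entries or the potential. Models of both kinds exist, since at each time one may sample the operator conditionally on its spectrum.

Put $s_k=1-k/n$ and standardize the entries by
\[
\eta_k=\sqrt{\beta/2}\;b_k,\qquad \zeta_k=\frac{a_k^2-(n-k)}{\sqrt{2(n-k)/\beta}} .
\]
For a pair $h=(f,g)$ of piecewise continuous functions on $[0,1]$ let
\[
X^n_t(h)=\frac1{\sqrt n}\sum_{k=1}^n f(s_k)\eta_{k,t}+\frac1{\sqrt n}\sum_{k=1}^{n-1} g(s_k)\zeta_{k,t}.
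\]
The space $L^2[0,1]\oplus L^2[0,1]$ has the orthonormal basis $(e_m)_{m\ge1}$ given by
\[
e_{2j+1}=\Bigl(\sqrt{2j+1}\,P_j(2s-1),\,0\Bigr),\qquad
e_{2j}=\Bigl(0,\,\sqrt{\tfrac{j}{2s}}\,(P_j+P_{j-1})(2s-1)\Bigr).
\]
The second family consists of $\sqrt s$ times the orthonormal polynomials for the weight $s\,ds$. Define $D$ by $De_m=\frac m2e_m$. On the first component, $D=(\frac14-\partial_s\,s(1-s)\,\partial_s)^{1/2}$.

\begin{theorem}\label{thm:matrix}
Let $\beta>0$. For any sequence of tridiagonal models, the finite dimensional distributions of $X^n_t(h)$ converge to those of the centered Gaussian process with covariance
\[
\E X_t(h)X_{t'}(h')=\langle h,e^{-|t-t'|D}h'\rangle .
\]
If two models have the same eigenvalue paths, then the difference of their variables $X^n_t(h)$ tends to $0$ in $L^2$.
\end{theorem}

At the edge the role of $D$ is played by $D_0=(-\partial_x\,x\,\partial_x)^{1/2}$ on $L^2(\R_+)$. In the variable $r=\sqrt x$ this is $\frac12(-\Delta)^{1/2}$ acting on radial functions in the plane. Thus $e^{-tD_0}$ has the kernel
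\begin{equation}\label{eq:kernel}
\kappa_t(x,y)=\frac{t}{8\pi}\int_0^{2\pi}\Bigl(x+y-2\sqrt{xy}\cos\vartheta+\frac{t^2}4\Bigr)^{-3/2}d\vartheta .
\end{equation}

\begin{theorem}\label{thm:edge}
Let $\beta>0$. For any edge model, the finite dimensional distributions of
\[
\Xi^L_t(h)=\frac1{\sqrt L}\int_0^\infty h(x/L)\,dW_{t\sqrt L}(x),\qquad h\in L^2(\R_+),
\]
converge as $L\to\infty$ to those of the centered Gaussian process with covariance $\langle h,e^{-|t-t'|D_0}h'\rangle$. If two edge models have the same eigenvalue paths, then the difference of their variables $\Xi^L_t(h)$ tends to $0$ in $L^2$.
\end{theorem}

Neither limit depends on $\beta$ or on the spectral weights. In contrast, the bounded corners found in \cite{HP} and \cite{EJN} evolve differently from each other. Both limits have long range correlations, which gives the following.

\begin{corollary}\label{cor}
Let $\beta>0$.
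\begin{enumerate}
\item Fix $0<\alpha<\alpha'<1$. For large $n$ there is no tridiagonal model in which the processes $(b_{k,t})_{k\le\alpha n}$ and $(b_{k,t})_{k\ge\alpha'n}$ are independent.
\item There is no edge model with a finite range of dependence. That is, there is no $r$ such that for every $y$ the increments of $(W_t)_{t\ge0}$ on $[0,y]$ are independent of those on $[y+r,\infty)$.
\end{enumerate}
\end{corollary}

The second part disproves the proposal of \cite{EJN} for every $\beta$, together with all its variants with other rates or with non-Gaussian dynamics at each site.

\subsubsection{Local noise}

Corollary \ref{cor} does not exclude a local equation that transmits information very quickly. Our other two results address this, and they place no restriction on the drift.

Let $G$ be a connected graph on $\{1,\dots,n\}$. Let $\mathcal H$ be the space of real symmetric (or of complex Hermitian) matrices whose off-diagonal entries vanish outside the edges of $G$. Let $A_t$ be a continuous semimartingale in $\mathcal H$ with
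\[
d[\tr XA,\tr XA]_t=\Gamma_t(A_t,X)\,dt,\qquad X\in\mathcal H,
\]
where $\Gamma_t(A,\cdot)$ is a quadratic form, Borel in $(t,A)$. We say that the noise \emph{separates} rows $j\ne k$ if $\Gamma_t=\Gamma_t'+\Gamma''_t$, where $\Gamma'_t$ does not depend on row and column $j$ of $A$ and $X$, and $\Gamma''_t$ does not depend on row and column $k$.

\begin{theorem}\label{thm:local}
Suppose that $A_t$ has a density for each $t>0$ and that the noise separates some pair of rows. Then no eigenvalue satisfies $d[\lambda_i,\lambda_i]_t=c(\lambda_{i,t})\,dt$ with $c$ a positive function. In particular, the eigenvalues are not a Dyson Brownian motion for any $\beta$ or any confining potential.
\end{theorem}

So the noise of a tridiagonal diffusion of this kind that realizes \eqref{eq:dbm} must couple the first row directly to the last. If the entries are driven by independent Brownian motions, with diffusion coefficients depending only on the entry itself, then $G$ must be complete. For tridiagonal matrices this forces $n\le2$, so the example of \cite{FTY} is the largest possible.

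For the stochastic Airy operator, let $\Gamma(W,g)$ stand for the quadratic variation rate of $\int g\,dW_t$ when the current state is $W$. We require only that $\Gamma$ is Borel, real valued, and homogeneous of degree two in $g\in C^1$. Call $\Gamma$ \emph{local} if for some $0<a<b<\infty$ it is a sum $\Gamma'+\Gamma''$, where $\Gamma'$ depends only on $g$ and the increments of $W$ on $[0,b]$, and $\Gamma''$ depends only on $g$ and the increments of $W$ on $[a,\infty)$. This includes white, conservative and finite range noises, with coefficients depending locally on $W$.

\begin{theorem}\label{thm:localedge}
Let $W$ be a Brownian motion and let $\varphi$ be the normalized ground state of $H_W$. If $\Gamma$ is local, then $\Pr(\Gamma(W,\varphi^2)=c)=0$ for every $c>0$.
\end{theorem}

Whenever It\^o's formula applies to $\Lambda_1(W_t)$, its quadratic variation rate is $\sigma^2\Gamma(W_t,\varphi_t^2)$, while that of $\Ai_{1,t}$ is $2/\beta$. Theorem \ref{thm:localedge} therefore excludes every local stochastic PDE for which this chain rule holds. We do not prove the chain rule for any class of equations. Theorem \ref{thm:edge} and Corollary \ref{cor} do not need it. Our results also do not describe any particular model on fine scales.

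Several ingredients are known. Expanding traces in the tridiagonal entries goes back to \cite{DE2,Popescu}. The Gaussian dynamics of polynomial linear statistics is due to \cite{Israelsson,Bender}, and we reprove it briefly to cover all $\beta>0$. Characteristics were used for mesoscopic limit theorems in \cite{HL,AH}, and small time variance bounds for semigroup traces appear in \cite{GGL}. Here we run these expansions backwards, recovering the coefficients from the spectrum, so that the choice of model drops out.

\subsection{Organization}

Section \ref{sec:deform} proves Theorems \ref{thm:local} and \ref{thm:localedge}. Section \ref{sec:matrix} proves Theorem \ref{thm:matrix}. Section \ref{sec:edge} proves Theorem \ref{thm:edge} and ends with the proof of Corollary \ref{cor}.

\section{Deformations that fix an eigenvalue}\label{sec:deform}

A constant diffusivity would express the fourth power of the norm of an eigenvector as a sum of two terms, each ignoring part of the operator. We deform those two parts while holding the eigenvalue fixed, and then apply the following fact.

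\begin{lemma}\label{lem:rect}
For any functions $F_1,F_2$ and constants $c>0$ and $d$, the identity $F_1(x)+F_2(y)=c(x+y+d)^2$ cannot hold on a subset of $\R^2$ of positive measure.
\end{lemma}

\begin{proof}
By Fubini's theorem such a set contains a product $\{x,x'\}\times\{y,y'\}$ with $x\ne x'$ and $y\neq y'$. The alternating sum over these four points is $0$ on the left and $2c(x-x')(y-y')$ on the right.
\end{proof}

\subsection{Sparse matrices}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that the noise separates $j$ and $k$, and that the $i$-th eigenvalue has the stated quadratic variation. Let $U\subset\mathcal H$ be the open set on which this eigenvalue $\lambda$ is simple and its eigenvector $v$ has $v_jv_k\ne0$.

The set $U$ has full measure. Indeed, it contains every $A$ that shares no eigenvalue with the two minors obtained by deleting $j$ or $k$. This is the nonvanishing of two resultants. To see that these are not identically zero, take distinct diagonal entries, a small entry $\eps$ on each edge of a spanning tree, and zeros elsewhere. The spectrum is then simple, and each eigenvector coordinate has a nonzero leading term of order $\eps^{d}$, with $d$ a distance in the tree.

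On $U$ the eigenvalue is smooth, with gradient $\pi(vv^*)/|v|^2$, where $\pi$ is the orthogonal projection onto $\mathcal H$. By It\^o's formula, for almost every $t$ the identity
\begin{equation}\label{eq:qv}
\Gamma_t\bigl(A,\pi(vv^*)\bigr)=c(\lambda)\,|v|^4
\end{equation}
holds almost surely at $A=A_t$. Fix such a $t$. Since $A_t$ has a density, \eqref{eq:qv} holds on a set $E\subset U$ of positive measure. The identity does not depend on the normalization of $v$.

For $x,y>0$ let $S$ be the diagonal matrix with $S_{jj}=\sqrt x$, $S_{kk}=\sqrt y$ and all other diagonal entries $1$. Define
\[
\Phi_{x,y}(A)=\lambda+S^{-1}(A-\lambda)S^{-1}\in\mathcal H .
\]
By Sylvester's law of inertia, $\lambda$ is again the $i$-th eigenvalue and is simple. Its eigenvector is $Sv$. Hence $\Phi_{x,y}$ is a diffeomorphism of $U$ with inverse $\Phi_{1/x,1/y}$, and $\Phi_{x,y}^{-1}(E)$ has positive measure for each $(x,y)$. By Fubini's theorem there is an $A\in U$ such that $\Phi_{x,y}(A)\in E$ for a set of $(x,y)$ of positive measure.

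Changing $x$ changes only row and column $j$ of $\Phi_{x,y}(A)$ and of $\pi(Svv^*S)$. Changing $y$ changes only row and column $k$. On our set, \eqref{eq:qv} therefore reads
\[
F_1(x)+F_2(y)=c(\lambda)\Bigl(x|v_j|^2+y|v_k|^2+\sum_{l\ne j,k}|v_l|^2\Bigr)^2,
\]
which contradicts Lemma \ref{lem:rect}.
\end{proof}

\subsection{The stochastic Airy operator}

\begin{proof}[Proof of Theorem \ref{thm:localedge}]
Almost surely $H_W$ is a Sturm--Liouville operator with discrete spectrum, in the limit point case at infinity, whose ground state is positive on $(0,\infty)$; see \cite{RRV,BV}. Fix $x_0\in(a,b)$. For $z$ near $\Lambda_1$, let $u$ and $v$ be the solutions of $-f''+(x+\sigma W')f=zf$ such that $u(0)=0$, $v$ is square integrable at infinity, and $u(x_0)=v(x_0)=1$. Put
\[
m_-=u'(x_0),\qquad m_+=-v'(x_0),\qquad N_-=\int_0^{x_0}u^2,\qquad N_+=\int_{x_0}^\infty v^2 .
\]
These are smooth in $z$ and under compactly supported smooth perturbations of the potential. The Wronskian identity gives $\partial_zm_\pm=-N_\pm$. Locally, $\Lambda_1$ is the unique root of $m_-+m_+=0$.

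Adding $\eps g$ to the potential, with $g\in C_c^\infty(0,a)$, changes $(m_-,N_-)$ at the rate $(\int gu^2,\,-\int g\,\partial_zu^2)$. The functions $u^2$ and $\partial_zu^2$ are linearly independent on $(0,a)$, because
\[
(\partial_zu/u)'(x)=-u(x)^{-2}\int_0^xu^2\neq0 .
\]
So there are $g_1,g_2$, from a fixed countable dense family in $C_c^\infty(0,a)$, such that under the perturbation $p_1g_1+p_2g_2$ the map $p\mapsto(m_-,N_-)$ has invertible derivative at $p=0$, $z=\Lambda_1$. In the same way there are $g_3,g_4\in C_c^\infty(b,\infty)$ and parameters $q\in\R^2$ for $(m_+,N_+)$.

Suppose that $\Gamma(W,\varphi^2)=c$ with positive probability. By countability we may fix deterministic $g_1,\dots,g_4$ so that, on an event $E$ of positive probability, this identity holds and both derivatives are invertible. By the Cameron--Martin theorem and Fubini's theorem, there is a path $W$ whose perturbation by $(p,q)$ lies in $E$ for a set of $(p,q)\in\R^4$ of positive measure. We work near a density point of this set.

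The map $(z,p,q)\mapsto(z,m_-,N_-,m_+,N_+)$ is a local diffeomorphism. It carries the graph $z=\Lambda_1(p,q)$ onto the hyperplane $m_-+m_+=0$. Hence $(\Lambda_1,m_-,N_-,N_+)$ are local coordinates on the $(p,q)$ space. In these coordinates $p$ is a function of $(\Lambda_1,m_-,N_-)$, and $q$ is a function of $(\Lambda_1,m_-,N_+)$. By Fubini's theorem we may fix $\Lambda_1$ and $m_-$ so that the identity holds for a set of $(N_-,N_+)$ of positive measure.

Rescale the ground state to equal $1$ at $x_0$. Its squared norm is then $N_-+N_+$. On $[0,b]$ it equals $u$, which like the increments of $W$ there depends only on $(\Lambda_1,p)$. On $[a,\infty)$ it equals $v$, and only $(\Lambda_1,q)$ enters. By homogeneity and locality the identity becomes $F_1(N_-)+F_2(N_+)=c(N_-+N_+)^2$. This contradicts Lemma \ref{lem:rect}.
\end{proof}

\section{Asymptotics of the tridiagonal models}\label{sec:matrix}

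Here and in the next section we use a standard form of the martingale central limit theorem.

\begin{lemma}\label{lem:clt}
Let $N^n$ be continuous vector local martingales on $[0,T]$ started at $0$, with $[N^n,N^n]_T\to\Sigma$ in probability for a deterministic matrix $\Sigma$. Let $\xi^n$ be measurable at time $0$ and converge in law to $\xi$. Then $(\xi^n,N^n_T)$ converges in law to $(\xi,N)$, where $N\sim\mathcal N(0,\Sigma)$ is independent of $\xi$.
\end{lemma}

\begin{proof}
Fix $\theta$, and stop $M=\theta\cdot N^n$ when its bracket reaches $\theta\cdot\Sigma\theta+1$. With probability tending to one this does not happen. The stopped process $\exp(iM+\frac12[M,M])$ is a bounded martingale, so it has conditional mean $1$ given $\xi^n$. Now let $n\to\infty$.
\end{proof}

\subsection{Traces as linear functions of the entries}

Let $x_i=\lambda_i/\sqrt n$, let $\mathfrak s$ be the semicircle law on $[-2,2]$, and let $\nu=\sum_i\delta_{x_i}-n\mathfrak s$. With $p_m(x)=T_m(x/2)$, put
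\[
Z_m=\sqrt{2\beta/m}\,\bigl(\nu(p_m)-\E\nu(p_m)\bigr).
\]

\begin{proposition}\label{prop:lin}
Under \eqref{eq:DE}, $\nu(p)=O_{L^2}(1)$ for each polynomial $p$, and $Z_m=X^n(e_m)+O_{L^2}(n^{-1/2})$ for each $m\ge1$.
\end{proposition}

\begin{proof}
A closed walk on a path crosses each edge an even number of times. So the $k$-th diagonal entry of $p(A/\sqrt n)$ is a polynomial in the variables
\[
\frac{b_l}{\sqrt n}=\sqrt{\frac2{\beta n}}\,\eta_l,\qquad \frac{a_l^2}n=s_l+\sqrt{\frac{2s_l}{\beta n}}\,\zeta_l,\qquad |l-k|\le\deg p .
\]
Apart from boundedly many $k$ near the ends, it is the same polynomial up to a shift of indices. The $\eta_l$ and $\zeta_l$ are independent and centered, with uniformly bounded moments of every order. The terms of degree at least two in them are $O_{L^2}(1/n)$ and have a bounded range of dependence in $k$. Their sum thus has mean $O(1)$ and variance $O(1/n)$.

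If all $b_l/\sqrt n$ equal $b$ and all $a_l^2/n$ equal $s$, an interior diagonal entry equals
\[
\phi_p(b,s)=\frac1\pi\int_0^\pi p(b+2\sqrt s\cos\vartheta)\,d\vartheta .
\]
Since $|s_l-s_k|=O(1/n)$, the constant terms sum to $n\int_0^1\phi_p(0,s)\,ds+O(1)=n\mathfrak s(p)+O(1)$. By shift invariance, the linear terms sum to
\begin{equation}\label{eq:linear}
\sqrt{\frac2{\beta n}}\sum_k\Bigl(\partial_b\phi_p(0,s_k)\,\eta_k+\sqrt{s_k}\,\partial_s\phi_p(0,s_k)\,\zeta_k\Bigr)+O_{L^2}(n^{-1/2}).
\end{equation}
This proves the first claim.

For the second, let $z=w+1/w$ with $w>0$ small, so that
\[
\log(z-x)=-\log w-\sum_{m\ge1}\frac2m\,p_m(x)\,w^m .
\]
The average over $\vartheta$ of $\log(z-b-2\sqrt s\cos\vartheta)$ is $\log\frac{z-b+R}2$, where $R=\sqrt{(z-b)^2-4s}$. At $b=0$ its derivatives in $b$ and $s$ are $-1/R$ and $-(z/R-1)/(2s)$. The Legendre generating function gives
\[
\frac1R=\sum_{j\ge0}P_j(2s-1)\,w^{2j+1},\qquad \frac zR-1=\sum_{j\ge1}(P_j+P_{j-1})(2s-1)\,w^{2j}.
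\]
Comparing coefficients, $(\partial_b\phi_{p_m},\sqrt s\,\partial_s\phi_{p_m})=\frac{\sqrt m}2e_m$ at $b=0$. Substitute this into \eqref{eq:linear}.
\end{proof}

\subsection{Convergence of the model}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We first find the limit of $(Z_{m,t})$, which depends only on the eigenvalues. For a polynomial $p$, It\^o's formula applied to \eqref{eq:dbm} gives
\begin{align*}
d\sum_ip(x_i)={}&\sqrt{\frac2{\beta n}}\sum_ip'(x_i)\,dB_i+\frac1{2n}\sum_{i,j}\frac{p'(x_i)-p'(x_j)}{x_i-x_j}\,dt\\
&+\sum_i\Bigl(\frac{2-\beta}{2\beta n}\,p''(x_i)-\frac{x_ip'(x_i)}2\Bigr)dt ,
\end{align*}
where the quotient means $p''(x_i)$ when $i=j$. This holds for all $\beta>0$, since the singular drift is integrable and there is no local time term \cite{CL}. Write the empirical measure as $n\mathfrak s+\nu$. By Proposition \ref{prop:lin} the drift is a deterministic constant plus $\nu(\mathcal Lp)+O_{L^1}(1/n)$, where
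\[
\mathcal Lp(x)=\int\frac{p'(x)-p'(y)}{x-y}\,\mathfrak s(dy)-\frac{xp'(x)}2 .
\]
We have $p_m'(x)=\frac m2U_{m-1}(x/2)$, and the integral above equals $\frac m2U_{m-2}(x/2)$ when $p=p_m$. Since $T_m(y)=yU_{m-1}(y)-U_{m-2}(y)$, it follows that $\mathcal Lp_m=-\frac m2p_m$. After centering,
\[
Z_{m,t}=e^{-mt/2}Z_{m,0}+\int_0^te^{-m(t-u)/2}\,dN_{m,u}+O_{L^1}(1/n)
\]
for continuous martingales $N_m$. Their brackets satisfy
\[
\frac{d[N_m,N_l]_u}{du}=\frac4{n\sqrt{ml}}\sum_ip_m'(x_i)p_l'(x_i)=m\,\delta_{ml}+O_{L^1}(1/n).
\]

By Proposition \ref{prop:lin} and Lyapunov's theorem, the $Z_{m,0}$ converge to independent standard Gaussians. Lemma \ref{lem:clt} then shows that the $Z_{m,t}$ converge to independent centered Gaussian processes with covariances $e^{-m|t-t'|/2}$.

In any tridiagonal model, Proposition \ref{prop:lin} applies at each fixed time. This proves both assertions for finite linear combinations of the $e_m$. They extend to general $h$, because $\E X^n_t(h-h')^2\to\|h-h'\|^2$ and the $e_m$ form a basis.
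\end{proof}

\section{Asymptotics at the edge}\label{sec:edge}

We follow the same plan. First we expand the trace of the semigroup in Wiener chaos. Next we deduce that the Stieltjes transform of the spectrum is asymptotically linear in $W$. Last we find the evolution of that transform along characteristics.

We use two results from the literature. The first is the Feynman--Kac formula of Gorin and Shkolnikov \cite{GS}; see also \cite{GL}. Let $\omega$ be a Brownian bridge from $0$ to $0$ on $[0,T]$, with generator $\partial_x^2$ and occupation density $\ell$. Write $\E_\omega$ for the average over $\omega$ and $\ell_x=\ell(\cdot-x)$. Then for each $T>0$, almost surely,
\begin{equation}\label{eq:FK}
S(T):=\tr e^{-TH_W}=\frac1{\sqrt{4\pi T}}\int_0^\infty\E_\omega\Bigl[\one\{x+\min\omega>0\}\,e^{-\int_0^T(x+\omega)-\sigma W(\ell_x)}\Bigr]dx .
\end{equation}

The second is the pole evolution of Huang and Zhang \cite{HZ}; see also \cite[Section 2.1]{HXX}. The ensemble $\Ai$ is stationary, and at each time it has the law of $(-\Lambda_i(W))$. Let $Y_t$ be the function with $Y_t'(z)=\sum_i(\Ai_{i,t}-z)^{-2}$ and $Y_t(z)-\sqrt z\to0$ along rays in the upper half plane. Extend it by $Y_t(\bar z)=\overline{Y_t(z)}$. For every $\beta>0$ it satisfies
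\begin{equation}\label{eq:HZ}
\begin{aligned}
dY_t(z)&=dM_t(z)+\Bigl(Y_tY_t'-\frac12+\frac{2-\beta}{2\beta}Y_t''\Bigr)(z)\,dt,\\
d[M(z),M(z')]_t&=\frac2\beta\,\partial_z\partial_{z'}\frac{Y_t(z)-Y_t(z')}{z-z'}\,dt,
\end{aligned}
\end{equation}
where the $M_t(z)$ are continuous local martingales.

\subsection{The trace of the semigroup}

\begin{proposition}\label{prop:trace}
Uniformly in $0<T\le1$,
\begin{gather*}
\E S(T)=\frac{T^{-3/2}}{2\sqrt\pi}+O(1),\\
S(T)-\E S(T)=-\sigma\sqrt{\frac T{4\pi}}\int_0^\infty e^{-Tx}\,dW(x)+O_{L^2}(T^{3/4}).
\end{gather*}
\end{proposition}

\begin{proof}
Let $K=\max|\omega|$. By scaling, the laws of $K/\sqrt T$ and $\|\ell\|^2/T^{3/2}$ do not depend on $T$. Both have finite exponential moments of all orders, since the maximum and the maximal local time of a bridge have Gaussian tails. Also $\int\ell=T$. Rewrite \eqref{eq:FK} as
\[
S(T)=\frac1{\sqrt{4\pi T}}\int_0^\infty\E_\omega\Bigl[\rho_x\,e^{-\sigma W(\ell_x)-\sigma^2\|\ell\|^2/2}\Bigr]dx,
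\]
where
\[
\rho_x=\one\{x+\min\omega>0\}\,e^{-Tx-\int\omega+\sigma^2\|\ell\|^2/2}.
\]
We have $\rho_x\le e^{\sigma^2\|\ell\|^2/2}$ and $\int\rho_x\,dx\le T^{-1}e^{\sigma^2\|\ell\|^2/2}$. The integral therefore converges in $L^2$, and we may project it onto each Wiener chaos.

The mean is
\[
\frac1{T\sqrt{4\pi T}}\,\E_\omega\, e^{T\min\omega-\int\omega+\sigma^2\|\ell\|^2/2}=\frac{1+O(T^{3/2})}{T\sqrt{4\pi T}} .
\]

The first chaos is $-\sigma W(k_T)$, where $k_T(y)=(4\pi T)^{-1/2}\int\E_\omega[\rho_x\ell(y-x)]\,dx$. Substituting $x=y-u$ gives
\[
k_T(y)=\frac{e^{-Ty}}{\sqrt{4\pi T}}\,\E_\omega\int\ell(u)\,\one\{y>u-\min\omega\}\,e^{Tu-\int\omega+\sigma^2\|\ell\|^2/2}\,du .
\]
On the support of $\ell$ we have $|u|\le K$, so the indicator equals $1$ when $y>2K$. Hence
\[
\Bigl|k_T(y)-\sqrt{T/4\pi}\,e^{-Ty}\Bigr|\le C\sqrt T\,\Bigl(T^{3/2}e^{-Ty}+\Pr(2K\ge y)\Bigr).
\]
The right side has $L^2(dy)$ norm $O(T^{3/4})$.

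For the remaining terms, let primes denote an independent bridge and put $q=\sigma^2\langle\ell_x,\ell'_{x'}\rangle\ge0$. The chaoses of order two and higher have total variance
\[
\frac1{4\pi T}\iint\E\bigl[\rho_x\rho'_{x'}(e^q-1-q)\bigr]\,dx\,dx' .
\]
With $Q=\sigma^2\|\ell\|\|\ell'\|$ we have $q\le Q$, and so $e^q-1-q\le qQe^Q$. Moreover $\int q\,dx'\le\sigma^2T^2$. By the two bounds on $\rho$, the variance is at most
\[
C\,\E\Bigl[Q\,e^{Q+\sigma^2(\|\ell\|^2+\|\ell'\|^2)/2}\Bigr]=O(T^{3/2}).\qedhere
\]
\end{proof}

\subsection{Stieltjes transforms and their limits}

Let $Y$ be built from the points $-\Lambda_i(W)$ in the way that $Y_t$ is built from $\Ai_{i,t}$.

\begin{proposition}\label{prop:stieltjes}
Uniformly for large $z$ in any closed subsector of the open first quadrant,
\begin{gather*}
Y(z)=\sqrt z+O_{L^2}(|z|^{-1}),\\
Y(z)-\E Y(z)=\frac\sigma4\int_0^\infty\frac{dW(x)}{(x+z)^{3/2}}+O_{L^2}(|z|^{-7/4}).
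\end{gather*}
\end{proposition}

\begin{proof}
For $v\neq0$ we have $v^{-2}=\int_0^1Te^{-Tv}\,dT+e^{-v}(v^{-1}+v^{-2})$. Take $v=\Lambda_i+z$, so that $|v|\ge\operatorname{Im}z\ge1$, and sum over $i$. This gives
\[
\Bigl|Y'(z)-\int_0^1Te^{-Tz}S(T)\,dT\Bigr|\le2e^{-\operatorname{Re}z}S(1).
\]
Insert Proposition \ref{prop:trace}, and extend the integrals of the explicit terms to $T\in(0,\infty)$ at an exponentially small cost. Using $\Gamma(5/2)=3\sqrt\pi/4$, we obtain
\begin{gather*}
\E Y'(z)=\frac1{2\sqrt z}+O(|z|^{-2}),\\
Y'(z)-\E Y'(z)=-\frac{3\sigma}8\int_0^\infty\frac{dW(x)}{(x+z)^{5/2}}+O_{L^2}(|z|^{-11/4}).
\end{gather*}
The stochastic integral is $O_{L^2}(|z|^{-2})$. Now integrate along the ray from $z$ to infinity, on which $Y-\sqrt z$ tends to $0$.
\end{proof}

Let $\Omega=\{w:0<\arg w<\pi/4\}$, and for $w\in\Omega\cup\overline\Omega$, where the bar denotes complex conjugation, put
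\[
h_w(x)=\frac w{(x+w^2)^{3/2}}=\int_0^\infty e^{-kw}J_0(k\sqrt x)\,k\,dk .
\]
The Hankel transform in this formula is unitary from $L^2(dx)$ to $L^2(2k\,dk)$, and it turns $D_0$ into multiplication by $k/2$. Therefore
\begin{equation}\label{eq:hw}
e^{-tD_0}h_w=h_{w+t/2},\qquad\langle h_w,h_{w'}\rangle=\frac2{(w+w')^2}.
\end{equation}
By uniqueness of Laplace transforms, the real and imaginary parts of the $h_w$ span a dense subspace of $L^2(\R_+)$.

Set $\eps=L^{-3/2}$, and define $y_t$ and $\Psi^L_t$ by
\[
Y_{t\sqrt L}(Lz)=\sqrt L\,\bigl(\sqrt z+\eps\,y_t(z)\bigr),\qquad \Psi^L_t(w)=\frac{4w}\sigma\bigl(y_t(w^2)-\E y_t(w^2)\bigr).
\]
By Proposition \ref{prop:stieltjes}, $y_t(z)$ is bounded in $L^2$, uniformly in $t$, in large $L$, and in $z$ in compact subsets of the open first and fourth quadrants. By Cauchy's formula the same holds for its derivatives. The proposition also shows that in any edge model
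\begin{equation}\label{eq:recover}
\Xi^L_t(h_w)=\Psi^L_t(w)+O_{L^2}(L^{-3/4}).
\end{equation}
The variable $\Psi^L_t(w)$ is a function of the spectrum alone.

\subsection{Evolution along characteristics}

\begin{proposition}\label{prop:char}
For $w\in\Omega\cup\overline\Omega$, the finite dimensional distributions of $\Psi^L_t(w)$ converge to those of a centered Gaussian process with
\[
\E\Psi_t(w)\Psi_{t'}(w')=2\bigl(w+w'+|t-t'|/2\bigr)^{-2}.
\]
\end{proposition}

\begin{proof}
Put $\gamma=\frac{2-\beta}{2\beta}$ and $N_t(z)=LM_{t\sqrt L}(Lz)$. In the new variables \eqref{eq:HZ} becomes
\begin{align*}
dy_t&=dN_t+\Bigl((\sqrt z\,y_t)'+\gamma(\sqrt z)''+\eps\,(y_ty_t'+\gamma y_t'')\Bigr)dt,\\
d[N(z),N(z')]_t&=\frac2\beta\,\partial_z\partial_{z'}\Bigl(\frac1{\sqrt z+\sqrt{z'}}+\eps\,\frac{y_t(z)-y_t(z')}{z-z'}\Bigr)dt .
\end{align*}
Both terms carrying $\eps$ are $O_{L^1}(\eps)$, locally uniformly. For the divided difference this follows from Cauchy's formula. In particular the $N_t(z)$ are square integrable martingales.

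For $\psi_t(w)=w\,y_t(w^2)$, the first drift term becomes $\frac12\partial_w\psi_t$. Fix $t$ and $w$ and let $w_u=w+(t-u)/2$ for $0\le u\le t$. This path stays in a compact subset of $\Omega$ or of $\overline\Omega$. Write $\psi_u(w_u)$ as a Cauchy integral over a fixed contour around the path, and apply the product rule and the stochastic Fubini theorem. The transport term cancels. The term $\gamma(\sqrt z)''$ is deterministic and disappears on centering. We get
\begin{equation}\label{eq:char}
\Psi^L_t(w)=\Psi_0^L(w+t/2)+\frac4\sigma\int_0^tw_u\,dN_u(w_u^2)+O_{L^1}(\eps).
\end{equation}

Now take two such stochastic integrals, for $(t,w)$ and $(t',w')$. We have $16/\sigma^2=4\beta$, and at $z=w^2$, $z'=w'^2$,
\[
\partial_z\partial_{z'}\frac1{\sqrt z+\sqrt{z'}}=\frac1{2ww'(w+w')^{3}} .
\]
So their covariation converges in $L^1$ to
\[
\int_0^{t\wedge t'}\frac{4\,du}{(w_u+w'_u)^3}=\frac2{(w+w'+|t-t'|/2)^2}-\frac2{(w+w'+(t+t')/2)^2}.
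\]
By Proposition \ref{prop:stieltjes} and \eqref{eq:hw}, the initial terms in \eqref{eq:char} converge to a centered Gaussian vector with covariance $2(w+w'+(t+t')/2)^{-2}$. Apply Lemma \ref{lem:clt} to the real and imaginary parts, and add the two covariances.
\end{proof}

\subsection{Convergence of the model}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
By \eqref{eq:hw}, the covariance in Proposition \ref{prop:char} equals $\langle h_w,e^{-|t-t'|D_0}h_{w'}\rangle$. With \eqref{eq:recover}, this proves both assertions for $h$ in the span of the real and imaginary parts of the $h_w$. That span is dense, and $\E\,\Xi_t^L(h)^2=\|h\|^2$ for all $L$ and $t$. Both assertions therefore extend to all $h\in L^2(\R_+)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On the first component, $e^{-tD}$ has the kernel
\[
\sum_{j\ge0}(2j+1)\,e^{-(j+1/2)t}P_j(2s-1)P_j(2s'-1).
\]
By the addition formula for Legendre polynomials, this is $e^{-t/2}$ times an angular average of the Poisson kernel $(1-r^2)(1-2r\cos\vartheta+r^2)^{-3/2}$, with $r=e^{-t}$. It is thus strictly positive. Take $h=(\one_{[1-\alpha,1]},0)$ and $h'=(\one_{[0,1-\alpha']},0)$. By Theorem \ref{thm:matrix}, along any sequence of models with $n\to\infty$, the pair $(X^n_0(h),X^n_1(h'))$ converges to a Gaussian vector with positive covariance. Its coordinates cannot be independent along such a sequence. This proves the first part.

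The kernel \eqref{eq:kernel} is also strictly positive. By Theorem \ref{thm:edge}, the variables $\Xi^L_0(\one_{[0,1]})$ and $\Xi^L_1(\one_{[2,3]})$ are dependent for all large $L$. They are increments over intervals at distance $L$ from each other. This proves the second part.
\end{proof}

\end{document}
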